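\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fD}{\mathfrak D}
\newcommand{\sv}{\mathsf v}
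\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}

\title[Large data in a coupled model with boundary noise]{Large data and sharp noise regularity in a temperature-velocity model with Dirichlet boundary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Boussinesq system on a smooth bounded domain $\cD\subset\R^d$, $d=2,3$, with boundary temperature $\sqrt\eps\,dW/dt$. For $d=3$ and data that are small in terms of $T$, Del Sarto and Lenzi proved well-posedness on $[0,T]$ with probability at least $1-C_T\eps$. We prove local well-posedness for data of any size whenever $W$ takes values in $H^{-1/2}(\partial\cD)$. If the noiseless solution is global, the noisy one reaches time $T$ with probability at least $1-4\lceil T\rceil e^{-c/\eps}$, with $c$ independent of $T$. The exponent $-1/2$ is sharp: in every weaker Sobolev norm, the solution depends discontinuously on the noise.

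Under a Morrey condition on the covariance, we remove both the stopping time and all smallness assumptions. For every $\eps>0$ and all data in $L^2_\sigma\times L^1$, a global weak solution exists almost surely. For more regular data it continues the local solution. In two dimensions it is unique, which answers a question of Del Sarto and Lenzi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cD\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain and let $e_d$ be the vertical unit vector. We are concerned with the system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p-\Delta u&=-\theta e_d,\qquad \dv u=0&&\text{in }\cD\times(0,\infty),\\
\partial_t\theta+u\cdot\nabla\theta-\Delta\theta&=0&&\text{in }\cD\times(0,\infty),\\
u=0,\qquad\theta&=\sqrt\eps\,\frac{dW}{dt}&&\text{on }\partial\cD\times(0,\infty),\\
(u,\theta)|_{t=0}&=(u_0,\theta_0),
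\end{aligned}\right.
\end{equation}
where $W$ is a Wiener process on the boundary. It describes a buoyant fluid whose walls undergo rapid random changes of temperature.

The model was introduced by Del Sarto and Lenzi \cite{DL}, whose Theorem 2.8 is, to our knowledge, the best result available for it. They take $d=3$, a finite time $T$, and a noise with values in $H^{-\sigma}(\partial\cD)$, where $\sigma<1/4$ is restricted by their other parameters. The data lie in subcritical spaces and are small in terms of $T$. They construct a unique solution up to a stopping time, which equals $T$ with probability at least $1-C_T\eps$. They ask whether the stopping time can be dispensed with when $d=2$.

We improve their theorem in four ways.
\begin{enumerate}[(1)]
\item A unique maximal solution exists for every noise in $H^{-1/2}(\partial\cD)$, every $u_0$ in the critical Fujita--Kato space and every $\theta_0\in L^q$, $q>1$ (Theorem \ref{thm:main}). Under the hypotheses of \cite{DL} it has the regularity stated there (Corollary \ref{cor:DL}).
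\item If the noiseless solution is global, the noisy one stays close to it on $[0,T]$ with probability at least $1-4\lceil T\rceil e^{-c/\eps}$. This covers a ball of data that does not depend on $T$. Both the class of data and the time scale $e^{c/\eps}$ are optimal for such a statement, up to the value of $c$ (Theorem \ref{thm:main}).
\item Under the condition \eqref{eq:M} below, global weak solutions exist \emph{with probability one, for all $\eps$ and all data in $L^2_\sigma\times L^1$}. They are unique if $d=2$ (Theorem \ref{thm:global}). The condition holds for every noise in $H^s(\partial\cD)$, with $s>-1/2$ if $d=2$ and $s>0$ if $d=3$. It also holds for some distribution-valued noises when $d=3$.
\item The space $H^{-1/2}(\partial\cD)$ cannot be replaced by a larger Sobolev space without losing continuous dependence on the noise (Theorem \ref{thm:sharp}).
\end{enumerate}
For fixed $T$, an exponential bound also follows by applying Fernique's theorem to the stopping time of \cite{DL}. What is new in (2) is the dependence on $T$ and the range of data and noises.

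The difficulty lies in the boundary layer. Since the work of Da Prato and Zabczyk \cite{DZ}, it has been known that the solution $Z$ of the heat equation with Dirichlet white noise is not square integrable. It is smooth in the interior and belongs to spaces weighted by the distance $\rho$ to the boundary \cite{AB,BGPR,GP}. We combine this with the no-slip condition: by Hardy's inequality, $uZ$ is integrable as soon as $\rho Z\in L^2$. That suffices for a fixed point argument in the manner of Fujita and Kato \cite{FK}. It does not give a global bound, because the usual energy estimate for $\theta-Z$ needs $uZ\in L^2$. We use instead a potential energy that is quadratic below a threshold $m(x)$ and linear above it. The threshold is built from the covariance of the noise and may blow up at the wall.

Several ingredients of this argument are classical. Controlling a boundary layer by viscous dissipation goes back to Hopf and underlies the background method \cite{DC}. Truncated energies come from the $L^1$ theory of parabolic equations \cite{BG}, and bounds independent of a solenoidal drift come from Nash's argument \cite{Nash}. The Hardy inequality with a pole on the boundary is studied in \cite{FM,Fall}. The decay and stability of large global solutions follow the pattern of \cite{GIP}.

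Among related fluid models, Agresti, Blessing and Luongo \cite{ABL} prove global well-posedness for the 2D Navier--Stokes equations with fractional Dirichlet noise on the velocity, with Hurst parameter above $3/4$. For the deterministic Boussinesq system, see \cite{Roy} for nonhomogeneous boundary data and \cite{Gaudin} for critical spaces on domains. The discontinuity in (4) is caused by a mean heat flux out of the boundary layer, and resembles the boundary renormalisation found by Gerencs\'er and Hairer \cite{GH} for other equations.

We do not prove that three-dimensional weak solutions remain regular or unique for all time. For $W=0$ and $\theta_0=0$ this is the regularity problem for the unforced Navier--Stokes equations in $\cD$. We also leave open global existence for noises in $H^{-1/2}(\partial\cD)$ that violate \eqref{eq:M}, and the possibility of a renormalised theory for rougher noises, such as space-time white noise.

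\section{Preliminaries and main results}

We first fix the function spaces and the hypotheses on the noise. We then decompose the problem and state the results.

\subsection{Notation and functional setting}

We write $\rho(x)=\operatorname{dist}(x,\partial\cD)$ and $\|\cdot\|_q$ for the norm of $L^q(\cD)$. The subscript $\loc$ refers to bounded subintervals of $[0,\infty)$. Let $H=L^2_\sigma$ and $V$ be the closures of the solenoidal test fields in $L^2$ and $H_0^1$, with $\|u\|_V=\|\nabla u\|_2$. Let $P$ be the Helmholtz projection, $A$ the Stokes operator and $\Delta$ the Dirichlet Laplacian. Set
\[
L^2_\rho=\{f:\rho f\in L^2\},\qquad \cT=L^{6/5}+L^2_\rho,\qquad \cV=V\times\cT .
\]
Sobolev's inequality and Hardy's inequality $\|v/\rho\|_2\le C\|\nabla v\|_2$ give
\begin{equation}\label{eq:product}
\|v\theta\|_1\le C\|\nabla v\|_2\|\theta\|_\cT,\qquad v\in H^1_0 .
\end{equation}
In particular $\cT\hookrightarrow H^{-1}$. For a function $X$ of time with values in a Banach space, we put
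\[
[X]_T=\sup_{j\in\mathbb N_0}\|X\|_{L^4((j,j+1)\cap(0,T))}.
\]

The Dirichlet heat kernel $\mathsf g_t(x,y)$ satisfies
\begin{equation}\label{eq:kernel}
\mathsf g_t+t^{1/2}|\nabla_y\mathsf g_t|+t|\partial_t\mathsf g_t|\le Ct^{-d/2}e^{-ct-c|x-y|^2/t}.
\end{equation}
See \cite[Chapter IV, \S16]{LSU} for $t\le1$; for $t\ge1$ use the spectral gap. The space of data for the local theory is
\[
\mathcal X=\dom(A^{1/4})\times\bigcup_{q>1}L^q,\qquad
\|(u_0,\theta_0)\|_*=\|e^{-tA}u_0\|_{L^4(\R_+;V)}+\|e^{t\Delta}\theta_0\|_{L^4(\R_+;L^{6/5})}.
\]
By the spectral theorem and \eqref{eq:kernel}, this norm is at most $C_q(\|A^{1/4}u_0\|_2+\|\theta_0\|_q)$.

The noise is $W_t=\sum_k\psi_k\beta_k(t)$, where the $\beta_k$ are independent Brownian motions on a complete filtered probability space and the $\psi_k$ are distributions on $\partial\cD$. The harmonic extension $D$ is an isomorphism from $H^{-1/2}(\partial\cD)$ onto the harmonic functions in $L^2(\cD)$. It maps $H^s(\partial\cD)$ into $H^{s+1/2}(\cD)$ for $s\ge-1/2$; see \cite{LM}. Put $h_k=D\psi_k$ and $\sv=\sum_kh_k^2$. Throughout the paper we assume
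\begin{equation}\label{eq:N}
\fq:=\int_\cD\sv\,dx\simeq\E\|W_1\|^2_{H^{-1/2}(\partial\cD)}<\infty. \tag{N}
\end{equation}
The hypothesis of \cite[Theorem 2.8]{DL} is $\sum_k\|(-\Delta)^\beta h_k\|_2^2<\infty$ for a certain $\beta>1/8$, and \eqref{eq:N} is the case $\beta=0$. For global existence we also assume that, for some $\eta\in(0,1/2)$,
\begin{equation}\label{eq:M}
\int_{\cD\cap B(x,r)}\rho^{-2\eta}\,\sv\,dz\le Cr^{d-2}\qquad\text{for all }x\in\cD,\ r>0. \tag{M}
\end{equation}

\begin{remark}
Condition \eqref{eq:M} holds, with $\eta$ small, in the following cases.
\begin{enumerate}[(a)]
\item $d=2$ and $\E\|W_1\|_{H^s}^2<\infty$ for some $s>-1/2$. Use $\|\rho^{-\eta}f\|_2\le C\|f\|_{H^\eta}$.
\item $d=3$ and $\sv\in L^p$ for some $p>3/2$. Then $\rho^{-2\eta}\sv\in L^{3/2}$, and H\"older's inequality applies. By Sobolev's embedding this includes $\E\|W_1\|^2_{H^s}<\infty$ with $s>0$.
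\item $\sv\le C\rho^{-\gamma}$ for some $\gamma<1$. For $d=3$ this includes the covariances $(1-\Delta_{\partial\cD})^{-a}$ with $1/2<a<1$, which have infinite trace. Indeed, $\sv(x)$ is the squared $H^{-a}$ norm of the Poisson kernel at $x$, and $L^{2/(1+a)}\hookrightarrow H^{-a}$ gives $\gamma=2-2a$. For $a\le1/2$, \eqref{eq:N} itself fails.
\end{enumerate}
\end{remark}

\subsection{Description of the approach}

As in \cite{DL}, and following \cite{DD}, we write $\theta=Z^\eps+\zeta$, where
\[
Z^\eps=\sqrt\eps\,Z,\qquad Z_t=-\sum_k\int_0^t\Delta e^{(t-r)\Delta}h_k\,d\beta_k(r).
\]
This is the solution of the linear boundary problem given in \cite{DZ}. Under \eqref{eq:M} we measure its size by a deterministic weight. Let $\pi(z)\in\partial\cD$ be a Borel choice of a point nearest to $z$. Set $\kappa=d-\eta$, $\alpha=\eta/4$ and
\begin{equation}\label{eq:m}
m(x)=1+\int_\cD m_z(x)\rho(z)^{-2\eta}\sv(z)\,dz,\qquad m_z(x)=\big(|x-\pi(z)|^2+\rho(z)^2\big)^{-\kappa/2}.
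\end{equation}

\begin{proposition}\label{prop:Z}
\begin{enumerate}[(i)]
\item Almost surely, $Z$, extended by zero to $t<0$, is a smooth solution of the heat equation in $\R\times\cD$ and belongs to $L^r_\loc(L^2_\rho)$ for every $r<\infty$. Moreover $\E\|\rho Z_t\|_2^2\le6\fq$ for all $t$.
\item For $T,R>0$, with the norm taken in $L^2_\rho$,
\[
\PP([Z]_T>R)\le4\lceil T\rceil\exp\big(-R^2/(88\fq)\big).
\]
\item Under \eqref{eq:M}, for all $T,\eps>0$ there is an almost surely finite $K$ such that
\begin{equation}\label{eq:K}
|\nabla Z^\eps|+|\nabla m|+m\le K\rho^{\alpha-2}\sqrt m\qquad\text{on }[0,T]\times\cD.
\end{equation}
\end{enumerate}
\end{proposition}

For $F\in L^1$ let $e^{t\Delta}\dv F(x)=-\int\nabla_y\mathsf g_t(x,y)\cdot F(y)\,dy$. Define
\begin{gather*}
\cB_1(u,v)_t=-\int_0^te^{-(t-r)A}P(u_r\cdot\nabla v_r)\,dr,\qquad
(\cS\theta)_t=-\int_0^te^{-(t-r)A}P(\theta_re_d)\,dr,\\
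\cB_2(u,\theta)_t=-\int_0^te^{(t-r)\Delta}\dv(u_r\theta_r)\,dr,
\end{gather*}
where $P(\theta e_d)$ is understood in $V'$. The system splits into a temperature problem with prescribed velocity $b$,
\begin{equation}\label{eq:temp}
\theta=Z^\eps+\zeta,\qquad\zeta=e^{t\Delta}\theta_0+\cB_2(b,\theta),
\end{equation}
and a velocity problem with prescribed temperature,
\begin{equation}\label{eq:vel}
u=e^{-tA}u_0+\cS\theta+\cB_1(u,u).
\end{equation}

Given Banach spaces $E,F$, we call a bilinear map $\cM:L^4_\loc(E)\times L^4_\loc(F)\to L^4_\loc(F)$ \emph{admissible} if $\cM(1_IX,Y)=\cM(X,1_IY)$ for every interval $I$ and
\begin{equation}\label{eq:adm}
\begin{gathered}
\|\cM(X,Y)\|_{L^r(0,T)}\le C_r\|X\|_{L^4(0,T)}\|Y\|_{L^r(0,T)}\qquad(4\le r<\infty),\\
[\cM(X,Y)]_T\le C_0[X]_T[Y]_T,
\end{gathered}
\end{equation}
with constants independent of $T\in(0,\infty]$. By \eqref{eq:adm} such a map is causal. All the bilinear maps that we use will be admissible.

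\subsection{Main results}

The first result is the estimate behind global existence. The first integral in \eqref{eq:pot} cancels the work done by the buoyancy of $\zeta$.

\begin{theorem}\label{thm:temp}
Assume \eqref{eq:M}. There is a Lipschitz functional $\cP:L^1\to[0,\infty)$, with $\cP(0)=0$, that has the following property. Fix $T<\infty$ and a path of $Z^\eps$ as in Proposition \ref{prop:Z}. For $b\in L^4(0,T;V)$ and $\theta_0\in L^q$, $1<q\le2$, the unique solution $\theta\in L^4(0,T;\cT)$ of \eqref{eq:temp} satisfies
\begin{align}
\|\zeta\|_{L^\infty(0,T;L^1)}+\|\zeta\|_{L^2(0,T;L^{4/3})}&\le C\big(1+\|\theta_0\|_1+\|b\|_{L^2(0,T;V)}^2\big),\label{eq:L1}\\
\|\zeta\|_{L^4(0,T;L^{6/5})}&\le C_q\big(1+\|\theta_0\|^q_q+\|b\|_{L^2(0,T;V)}^2\big),\label{eq:Lq}
\end{align}
and, for almost every $t\le T$,
\begin{equation}\label{eq:pot}
\cP(\zeta_t)\le\cP(\theta_0)+\int_0^t\!\!\int_\cD\zeta\,b\cdot e_d+\int_0^t\Big(\tfrac14\|\nabla b\|_2^2+C\|b\|_2^2+C\cP(\zeta)\Big).
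\end{equation}
The constant $C$ depends only on $\cD,\eta,m,T,K$, and $C_q$ depends also on $q$.
\end{theorem}

We use two notions of solution, both for a fixed path of $Z^\eps$.

\begin{definition}
A \emph{mild solution} of \eqref{eq:system} on $[0,\tau)$ is a pair $(u,\theta)$ that lies in $L^4(0,T;\cV)$ for all $T<\tau$ and solves \eqref{eq:temp} and \eqref{eq:vel} with $b=u$.

A \emph{global weak solution} is a pair with
\[
u\in C_w([0,\infty);H)\cap L^2_\loc(V),\qquad\zeta=\theta-Z^\eps\in L^2_\loc(L^{4/3}),
\]
such that \eqref{eq:temp} holds with $b=u$, and $u$ is a Leray--Hopf solution with datum $u_0$ and force $-\theta e_d$. The latter means that the momentum equation holds in $V'$ and that, for all $t$,
\begin{equation}\label{eq:energy}
\tfrac12\|u_t\|_2^2+\int_0^t\|\nabla u\|_2^2\le\tfrac12\|u_0\|_2^2-\int_0^t\!\!\int_\cD\theta\,u\cdot e_d .
\end{equation}
\end{definition}

\begin{theorem}[Well-posedness and lifespan]\label{thm:main}
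Assume \eqref{eq:N} and let $X_0=(u_0,\theta_0)\in\mathcal X$.
\begin{enumerate}[(i)]
\item For every $\eps\ge0$ there is a unique maximal mild solution $X^\eps=(u^\eps,\theta^\eps)$. It is progressively measurable, and its lifespan $\tau^\eps>0$ is a stopping time. If $\tau^\eps<\infty$, then $\|u^\eps\|_{L^4(0,\tau^\eps;V)}=\infty$.
\item The set $\mathcal G=\{X_0\in\mathcal X:\tau^0=\infty\}$ is open for $\|\cdot\|_*$ and contains a ball about $0$. If $X_0\in\mathcal G$, then $X^0\in L^4(\R_+;\cV)$.
\item Let $X_0\in\mathcal G$. There are $c,r_0>0$, depending only on $\cD$ and a bound for $\|X^0\|_{L^4(\R_+;\cV)}$, such that for all $\eps,T>0$ and $0<r\le r_0$,
\begin{equation}\label{eq:prob}
\PP\big(\tau^\eps>T,\ [X^\eps-X^0]_T\le r\big)\ge1-4\lceil T\rceil\exp\Big(-\frac{cr^2}{\eps\fq}\Big).
\end{equation}
\item If $X_0\in\mathcal G$, $\fq>0$ and $r>0$, the probability in \eqref{eq:prob} is at most $(1-e^{-C/\eps})^{\lfloor T\rfloor}$, with $C$ independent of $T$ and of $\eps\le1$. If instead $\tau^0\le T<\infty$, then for every $R$,
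\[
\PP(\tau^\eps>T,\ [X^\eps]_T\le R)\to0\qquad\text{as }\eps\to0.
\]
\end{enumerate}
\end{theorem}

Part (iv) concerns the exit from bounded sets and does not assert blow-up. The next statement recovers the regularity class of \cite{DL}, without smallness.

\begin{corollary}\label{cor:DL}
Let $d=3$, $p>4$ and $0<\delta<1-2/p$. Put $E_0=\dom(A^{1/4+\delta/2})'$ and $E_1=\dom(A^{3/4-\delta/2})$. Suppose that
\[
u_0\in(E_0,E_1)_{1-1/p,p},\qquad\theta_0\in L^{6/5}\cap H^{-1/2-\delta},
\]
and that $Z$ has continuous paths in $H^{-1/2-\delta}$. These conditions and \eqref{eq:N} hold in the setting of \cite[Theorem 2.8]{DL}, with $\delta=\delta_u$. Then $X_0\in\mathcal X$ and, for all $T<\tau^\eps$,
\[
u^\eps\in W^{1,p}(0,T;E_0)\cap L^p(0,T;E_1),\qquad\theta^\eps\in C([0,T];H^{-1/2-\delta}).
\]
\end{corollary}

\begin{theorem}[Global solutions for arbitrary data and intensity]\label{thm:global}
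Assume \eqref{eq:M}. Let $\eps>0$, $u_0\in H$ and $\theta_0\in L^1$.
\begin{enumerate}[(i)]
\item For almost every path of the noise there is a global weak solution, with $\zeta\in L^\infty_\loc(L^1)$. On a suitable filtered probability space carrying a copy of $W$, it can be chosen progressively measurable.
\item If $X_0\in\mathcal X$, it can be chosen with $\zeta\in L^4_\loc(L^{6/5})$. Every global weak solution with this property equals $X^\eps$ on $[0,\tau^\eps)$.
\item Let $d=2$. The global weak solution is unique and is progressively measurable on the original probability space. For almost every path and every $T$, the map
\[
H\times L^1\ni(u_0,\theta_0)\mapsto(u,\zeta)\in\big(C([0,T];H)\cap L^2(0,T;V)\big)\times L^2(0,T;L^{4/3})
\]
is Lipschitz on bounded sets. If $X_0\in\mathcal X$, then $\tau^\eps=\infty$ almost surely.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness of the noise regularity]\label{thm:sharp}
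Let $d=3$, $X_0=0$, and let $\varphi>0$ be the first Dirichlet eigenfunction. There are $\psi_\ell\in C^\infty(\partial\cD)$, $0<\ell<1$, and $c,\eps_0>0$ with the following properties. The $\psi_\ell$ are bounded in $H^{-1/2}(\partial\cD)$ and tend to $0$ in $H^s(\partial\cD)$ as $\ell\to0$, for every $s<-1/2$. Nevertheless, for each $\eps\in(0,\eps_0)$, the solutions driven by $W=\psi_\ell\beta$, with $\beta$ a Brownian motion, satisfy
\[
\liminf_{\ell\to0}\PP\big(\tau_\ell^\eps>1,\ \langle\theta^\eps_\ell(1),\varphi\rangle\le-c\eps\big)\ge\tfrac1{16}.
\]
\end{theorem}

Each Fourier mode of the linear solution tends to zero along this family, so the obstruction is a nonlinear one.

\subsection{Overview}

Section \ref{sec:temp} proves Proposition \ref{prop:Z} and Theorem \ref{thm:temp}. Section \ref{sec:vel} treats the velocity equation, by means of a stability lemma whose constants do not depend on the time interval. Section \ref{sec:coupled} couples the two problems and proves the remaining statements.

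\section{Temperature problem}\label{sec:temp}

\subsection{The linear problem with boundary noise}

We begin with a weighted estimate for the heat flow of a harmonic function.

\begin{lemma}\label{lem:weighted}
Let $h\in L^2$ be harmonic and $U_s=e^{s\Delta}h$. If $\varpi$ is Lipschitz and $0\le\varpi\le C\rho$, then
\[
\int_0^\infty\|\varpi\Delta U_s\|_2^2\,ds\le4\|h\nabla\varpi\|_2^2+4\int_0^\infty\!\!\int_\cD|\nabla\varpi|^2|\nabla U_s|^2 .
\]
In particular, $\int_0^\infty\|\rho\Delta U_s\|_2^2\,ds\le6\|h\|_2^2$.
\end{lemma}

\begin{proof}
Take $\chi_n\in C_c^\infty(\cD;[0,1])$ equal to $1$ on $\{\rho>1/n\}$, with $|\nabla\chi_n|\le C/\rho$. Testing $\Delta h=0$ with $\chi_n^2\varpi^2h$ and letting $n\to\infty$ gives $\|\varpi\nabla h\|_2\le2\|h\nabla\varpi\|_2$. It follows that $\varpi\nabla(\chi_nh)\to\varpi\nabla h$ in $L^2$. For $U^n_s=e^{s\Delta}(\chi_nh)$,
\begin{align*}
\frac d{ds}\|\varpi\nabla U^n\|_2^2&=-2\|\varpi\Delta U^n\|_2^2-4\int\varpi\,\Delta U^n\,\nabla\varpi\cdot\nabla U^n\\
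&\le-\|\varpi\Delta U^n\|_2^2+4\int|\nabla\varpi|^2|\nabla U^n|^2 .
\end{align*}
Integrate in $s$ and let $n\to\infty$, using Fatou's lemma and $\int_0^\infty\|\nabla e^{s\Delta}f\|_2^2\,ds=\frac12\|f\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z} (i)--(ii)]
We have $Z=-\Delta Y$, where $Y$ is the continuous $L^2$-valued solution of $dY=\Delta Y\,dt+\sum h_k\,d\beta_k$ with $Y_0=0$. The $h_k$ are harmonic, so $\partial_tZ=\Delta Z$ in distributions on $\R\times\cD$. Hence $Z$ is smooth there.

The It\^o isometry and Lemma \ref{lem:weighted} give $\E\|\rho Z_t\|_2^2\le6\fq$. Since $Z_t$ is Gaussian, all its moments in $L^2_\rho$ are bounded in $t$, which proves (i). In particular $\E\|\rho Z_t\|_2^4\le3(6\fq)^2$, and so $\E\|Z\|^2_{L^4(j,j+1;L^2_\rho)}\le11\fq$. A centred Gaussian vector $\xi$ in a separable Banach space satisfies $\PP(\|\xi\|>R)\le4\exp(-R^2/(8\E\|\xi\|^2))$; see \cite[Section 3.1]{LT}. A union bound over $j$ gives (ii).
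\end{proof}

\begin{lemma}\label{lem:m}
Assume \eqref{eq:M} and put $R(x,z)=\rho(x)+|x-z|$. Then $m_z(x)\simeq R(x,z)^{-\kappa}$, the function $m$ is smooth in $\cD$, and
\[
\rho|\nabla m|+\rho^2|\nabla^2m|\le Cm,\qquad m\le C\rho^{\eta-2},\qquad m\in L^q\ \text{ for }1\le q<d/\kappa .
\]
\end{lemma}

\begin{proof}
We have $\rho(z)\le R$ and $|x-\pi(z)|\le2R$. Conversely, $\rho(x)\le|x-\pi(z)|$ and $|x-z|\le|x-\pi(z)|+\rho(z)$. This gives $m_z\simeq R^{-\kappa}$. Splitting \eqref{eq:m} into the regions $R\simeq2^j\rho(x)$ and using \eqref{eq:M}, we get
\[
m(x)\le1+C\sum_{j\ge0}(2^j\rho(x))^{d-2-\kappa}\le C\rho(x)^{\eta-2}.
\]
Smoothness and the derivative bounds follow from $|\nabla^jm_z|\le C_j\rho^{-j}m_z$. The last claim follows from $m_z(x)\le|x-\pi(z)|^{-\kappa}$ and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Z} (iii)]
The terms $|\nabla m|$ and $m$ in \eqref{eq:K} are covered by Lemma \ref{lem:m}. To treat $Z$, fix $x$ and write $\rho=\rho(x)$. Let $U_k(s)=e^{s\Delta}h_k$ for $s>0$ and $U_k(s)=h_k$ for $s\le0$. Then $U_k$ solves the heat equation in $\R\times\cD$, and
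\[
\E|Z_t(x)|^2\le\int_0^\infty\sum_k|\partial_sU_k(s,x)|^2\,ds .
\]
For $s\ge\rho^2$ we use \eqref{eq:kernel} and the Cauchy--Schwarz inequality:
\[
\sum_k|\partial_sU_k(s,x)|^2\le Cs^{-2-d/2}\int e^{-c|x-z|^2/s}\,\sv(z)\,dz .
\]
For $s\le\rho^2$ we use the interior estimate on $(s-\rho^2,s)\times B$, where $B=B(x,\rho/2)$. Since $\sum_kU_k(s')^2\le e^{s'\Delta}\sv$ for $s'\ge0$, it gives
\[
\sum_k|\partial_sU_k(s,x)|^2\le C\rho^{-d-4}\sup_{0\le s'\le\rho^2}\int\sv\,e^{s'\Delta}1_B\le C\rho^{-2}\int R(x,z)^{-d-2}\,\sv(z)\,dz .
\]
Integrate both bounds in $s$. As $R\ge\max\{\rho(x),\rho(z)\}$, we have $R^{-d-2}\le\rho(x)^{\eta-2}\rho(z)^{-2\eta}R^{-\kappa}$, and therefore
\[
\E|Z_t(x)|^2\le C\int R^{-d-2}\,\sv\,dz\le C\rho(x)^{\eta-2}m(x).
\]
Take $p=4(d+2)/\eta$. By Gaussianity and Fubini's theorem,
\[
\Xi=\|\rho^{1-\eta/2}m^{-1/2}Z\|_{L^p((0,T)\times\cD)}<\infty\qquad\text{almost surely}.
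\]
On $B$, both $\rho$ and $m$ are comparable to their values at $x$. The interior gradient estimate on $(t-\rho^2,t)\times B$ now yields
\[
|\nabla Z_t(x)|\le C\,\Xi\,\rho^{-1-(d+2)/p}\rho^{\eta/2-1}\sqrt{m(x)}=C\,\Xi\,\rho^{\alpha-2}\sqrt{m(x)}.\qedhere
\]
\end{proof}

\subsection{The equation for the remainder}

Let $\mathsf k(t)=t^{-3/4}e^{-ct}1_{t>0}$, with $c>0$ small. The Hardy--Littlewood--Sobolev inequality and the exponential decay give
\begin{equation}\label{eq:HLS}
\|\mathsf k*f\|_{L^r(0,T)}\le C\|f\|_{L^s(0,T)},\qquad[\mathsf k*f]_T\le C\sup_j\|f\|_{L^2((j,j+1)\cap(0,T))},
\end{equation}
uniformly in $T$, where $1/s=1/r+1/4$ and $1<s<r<\infty$. From \eqref{eq:kernel},
\begin{equation}\label{eq:div}
\|e^{t\Delta}\dv F\|_q\le Ct^{-\frac12-\frac d2(1-\frac1q)}e^{-ct}\|F\|_1 .
\end{equation}
Hence $\|\cB_2(b,\theta)\|_{6/5}\le C\,\mathsf k*\|b\theta\|_1$. By \eqref{eq:product} and \eqref{eq:HLS}, $\cB_2$ is admissible with $E=V$ and $F=\cT$, and its values may even be measured in $L^{6/5}$.

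\begin{lemma}\label{lem:linear}
Let $\cM$ be admissible, $T<\infty$, $X\in L^4(0,T;E)$ and $4\le r<\infty$. Then $I-\cM(X,\cdot)$ is invertible on $L^r(0,T;F)$, and its inverse depends continuously on $X$.
\end{lemma}

\begin{proof}
Partition $(0,T)$ into finitely many intervals on which $C_r\|X\|_{L^4}\le1/2$. With respect to this partition, $\cM(X,\cdot)$ is block lower triangular, and its diagonal blocks have norm at most $1/2$. This gives invertibility. Inversion is continuous in the operator norm.
\end{proof}

Thus \eqref{eq:temp} has a unique solution in $L^4(0,T;\cT)$, and for $1<q\le2$ the map
\begin{equation}\label{eq:cont}
L^4(0,T;V)\times L^q\ni(b,\theta_0)\mapsto\zeta\in L^4(0,T;L^{6/5})\quad\text{is continuous.}
\end{equation}
Call $(b,\theta_0)$ \emph{regular} if $b\in C_c^\infty((0,T)\times\cD)$ is solenoidal and $\theta_0\in C_c^\infty(\cD)$. Regular pairs are dense. For such a pair, $\zeta$ is the classical solution of
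\[
\mathcal L\zeta=-b\cdot\nabla Z^\eps,\qquad\zeta|_{\partial\cD}=0,\qquad\mathcal L:=\partial_t+b\cdot\nabla-\Delta,
\]
and it is smooth on $[0,T]\times\overline\cD$.

The Dirichlet evolution family $\mathcal U(t,s)$ of $\mathcal L$ contracts $L^1$, and its orbits satisfy $\frac d{dt}\|f\|_2^2=-2\|\nabla f\|_2^2$. The inequalities of Nash \cite{Nash} and Poincar\'e therefore give
\begin{equation}\label{eq:Nash}
\|\mathcal U(t,s)f\|_q\le C(t-s)^{-\frac d2(1-\frac1q)}e^{-c(t-s)}\|f\|_1,\qquad1\le q\le2,
\end{equation}
with constants independent of $b$.

The next lemma explains the choice \eqref{eq:m}. Its conclusion is linear in the weight, so it can be checked for one pole at a time.

\begin{lemma}\label{lem:coercive}
Assume \eqref{eq:M}. Let $M=m+N$, where $N\ge0$ is a constant, and let $g$ be Lipschitz on $\overline\cD$ and zero on $\partial\cD$. Then, with $c,C>0$ independent of $N$ and $g$,
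\[
\int\Big(M|\nabla g|^2-\tfrac12g^2\Delta M\Big)\ge c\int M\Big(|\nabla g|^2+\frac{g^2}{\rho^2}\Big)-C\int Mg^2 .
\]
\end{lemma}

\begin{proof}
We first recall the Hardy inequality with a boundary pole (cf.\ \cite{FM,Fall}). Since $\kappa<d$, there are $c,C>0$ such that
\begin{equation}\label{eq:pole}
\frac{\kappa^2}4\int\frac{v^2}{|x-y|^2}\le(1-c)\int|\nabla v|^2+C\int v^2,\qquad v\in H_0^1,\ y\in\partial\cD .
\end{equation}
Indeed, in the half-space the positive function $f=x_d|x|^{-d/2}$ solves $-\Delta f=\frac{d^2}4|x|^{-2}f$. Hence $\frac{d^2}4\int v^2/|x|^2\le\int|\nabla v|^2$ there. On a small ball about $y$, of radius independent of $y$, the boundary is flattened by a map whose bi-Lipschitz constant is as close to $1$ as we wish. This proves \eqref{eq:pole} for $v$ supported in that ball. A partition $\chi_1^2+\chi_2^2=1$, with $\chi_1$ supported in the ball and equal to $1$ on the ball of half the radius, gives the general case.

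Now let $y=\pi(z)$ and $v=\sqrt{m_z}\,g$. We have $|\nabla\log m_z|\le\kappa/|x-y|$. Integration by parts and \eqref{eq:pole} give
\[
\int\Big(m_z|\nabla g|^2-\tfrac12g^2\Delta m_z\Big)=\int\Big(|\nabla v|^2-\tfrac14|\nabla\log m_z|^2v^2\Big)\ge c\int|\nabla v|^2-C\int v^2 .
\]
By Hardy's inequality, $\int m_z(|\nabla g|^2+g^2/\rho^2)\le C\int|\nabla v|^2$. So the claim holds for each $m_z$, uniformly in $z$. It also holds for the constant weight $1+N$. Integrate against $\rho(z)^{-2\eta}\sv(z)\,dz$ and add. All the integrals converge absolutely, because $|g|\le C\rho$ and $m\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:temp}]
The functional $\cP$ is defined in Step 4 and is Lipschitz on $L^1$. By \eqref{eq:cont} and Fatou's lemma, it therefore suffices to consider regular pairs $(b,\theta_0)$.

\textbf{Step 1.} The truncated energy. Let $\mathsf H(s)=\int_0^s\min\{r_+,1\}\,dr$. For $N\ge0$ set
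\[
M=m+N,\qquad\Phi_\pm=M\,\mathsf H(\pm\zeta/M),\qquad g_\pm=\min\{\zeta_\pm/M,1\},\qquad\Phi=\Phi_++\Phi_- ,
\]
where $\zeta_\pm$ are the positive and negative parts of $\zeta$. Directly from the definitions,
\begin{equation}\label{eq:elem}
\begin{gathered}
0\le\zeta_\pm-\Phi_\pm\le Mg_\pm,\qquad Mg_\pm^2\le2\Phi_\pm,\\
(|\zeta|-M)_+\le\Phi\le\min\{|\zeta|,\zeta^2/M\}.
\end{gathered}
\end{equation}
Since $s\mathsf H'-\mathsf H=\frac12(\mathsf H')^2$, every first derivative satisfies $\partial\Phi_\pm=\pm g_\pm\partial\zeta-\frac12g_\pm^2\partial M$. For a regular pair, $\zeta/\rho$ is bounded. By Lemma \ref{lem:m}, so are $Mg_\pm/\rho$ and $M\nabla g_\pm$. Thus $\Phi_\pm$ has bounded second spatial derivatives, and $\Phi_\pm$ and $\nabla\Phi_\pm$ vanish on $\partial\cD$. This justifies the integrations by parts below.

On $\{0<g_\pm<1\}$ we have $\pm\nabla\zeta-g_\pm\nabla M=M\nabla g_\pm$, and $\nabla g_\pm=0$ almost everywhere else. Differentiating once more, we obtain
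\begin{equation}\label{eq:LPhi}
\begin{gathered}
\mathcal L\Phi_\pm=F_\pm-Q_\pm,\\
F_\pm=\mp g_\pm\,b\cdot\nabla Z^\eps-\tfrac12g_\pm^2\,b\cdot\nabla m,\qquad Q_\pm=M|\nabla g_\pm|^2-\tfrac12g_\pm^2\Delta m .
\end{gathered}
\end{equation}
Put
\[
\fD=\sum_\pm\int M\Big(|\nabla g_\pm|^2+\frac{g_\pm^2}{\rho^2}\Big),\qquad J_N=\int\rho^{2\alpha-2}\,\frac mM\,|b|^2 .
\]
Lemmas \ref{lem:m} and \ref{lem:coercive}, together with \eqref{eq:elem}, give
\begin{equation}\label{eq:Q}
\sum_\pm\int Q_\pm\ge c\fD-C\int\Phi,\qquad\sum_\pm\int|Q_\pm|\le C\fD .
\end{equation}
By \eqref{eq:K} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:F}
\sum_\pm\int\big(|F_\pm|+mg_\pm|b|\big)\le K\sum_\pm\int\rho^{\alpha-2}\sqrt m\,g_\pm|b|\le2K\fD^{1/2}J_N^{1/2}.
\end{equation}
Integrating \eqref{eq:LPhi} over $\cD$ yields $\frac d{dt}\int\Phi+\frac c2\fD\le C\int\Phi+CK^2J_N$. By Gronwall's lemma,
\begin{equation}\label{eq:master}
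\sup_{t\le T}\int\Phi+\int_0^T\fD+\int_0^T\|\mathcal L\Phi\|_1\le C\Big(\int\Phi|_{t=0}+\int_0^TJ_N\Big),
\end{equation}
with $C$ independent of $N$.

\textbf{Step 2.} Proof of \eqref{eq:L1}. Take $N=0$, and let $\Gamma$ be the bracket on the right of \eqref{eq:L1}. By Hardy's inequality, the right side of \eqref{eq:master} is at most $C\Gamma$. Duhamel's formula for $\Phi$ and \eqref{eq:Nash} then give $\|\Phi\|_{L^r(0,T;L^{4/3})}\le C_r\Gamma$ for $r<8/3$.

By \eqref{eq:elem}, $|\zeta|\le\Phi+f$ with $f=m(g_++g_-)$. We have $\|f\|_1\le\|m\|_1$, and $\|f\|_2^2\le C\fD$ because $m\le C\rho^{-2}$. Hence $\|f\|_{4/3}^4\le\|f\|_1^2\|f\|_2^2\le C\fD$. We conclude that
\begin{equation}\label{eq:83}
\|\zeta\|_{L^\infty(0,T;L^1)}+\|\zeta\|_{L^r(0,T;L^{4/3})}\le C_r\Gamma,\qquad r<8/3 .
\end{equation}

\textbf{Step 3.} Proof of \eqref{eq:Lq}. We may decrease $q$ so that $q\le1+\alpha<6/5$. Let $\Gamma_q$ be the bracket on the right of \eqref{eq:Lq}, and let $N\ge1$. Then
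\[
m/M\le\min\{1,C\rho^{-2}N^{-1}\}\le C(\rho^2N)^{-\alpha},
\]
so that $J_N\le CN^{-\alpha}\|\nabla b\|_2^2$. Also $\Phi|_{t=0}\le N^{1-q}|\theta_0|^q$. Thus \eqref{eq:master} and \eqref{eq:elem} give
\[
\sup_{t\le T}\int(|\zeta|-m-N)_+\le CN^{1-q}\,\Gamma_q .
\]
Choose $1<q_1<\min\{q,d/\kappa\}$. Multiply by $N^{q_1-2}$ and integrate over $N\ge1$. This bounds $\|(|\zeta|-m)_+\|_{q_1}^{q_1}$ by $C\Gamma_q$. Since $m\in L^{q_1}$, we get $\|\zeta\|_{L^\infty(0,T;L^{q_1})}\le C\Gamma_q$. Finally,
\[
\|\zeta\|_{6/5}\le\|\zeta\|_{q_1}^{1-\vartheta}\|\zeta\|_{4/3}^\vartheta,\qquad\vartheta=\frac{1/q_1-5/6}{1/q_1-3/4}<\frac23 .
\]
As $4\vartheta<8/3$, \eqref{eq:Lq} follows from \eqref{eq:83}.

\textbf{Step 4.} Proof of \eqref{eq:pot}. Take $N=0$. For $\Lambda\ge1+\sup_\cD|x_d|$ define
\[
\cP(f)=\sum_\pm\int(\Lambda\pm x_d)\,m\,\mathsf H(\pm f/m)\,dx .
\]
This functional is nonnegative and Lipschitz on $L^1$, and $\cP(\zeta)\ge\int\Phi$. The functions $\Lambda\pm x_d$ are harmonic, so \eqref{eq:LPhi} gives
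\[
\frac d{dt}\cP(\zeta)=\int(\Phi_+-\Phi_-)\,b\cdot e_d+\sum_\pm\int(\Lambda\pm x_d)(F_\pm-Q_\pm).
\]
By \eqref{eq:Q} we can fix $\Lambda$, depending only on $\cD$, $\eta$ and $m$, so that
\[
\sum_\pm\int(\Lambda\pm x_d)Q_\pm\ge\fD-C\cP(\zeta).
\]
Moreover $|\Phi_+-\Phi_--\zeta|\le m(g_++g_-)$. Using \eqref{eq:F} and Young's inequality, we arrive at
\[
\frac d{dt}\cP(\zeta)\le\int\zeta\,b\cdot e_d+C\cP(\zeta)+CK^2J_0 .
\]
The inequalities of H\"older and Hardy give $J_0\le C\|b\|_2^{2\alpha}\|\nabla b\|_2^{2-2\alpha}$. One more application of Young's inequality proves \eqref{eq:pot}.
\end{proof}

\section{Velocity problem}\label{sec:vel}

\subsection{Stokes estimates and a stability lemma}

By de Simon's theorem \cite{dS}, a nonnegative self-adjoint operator on a Hilbert space has maximal $L^r$-regularity on $\R_+$ for $1<r<\infty$. We apply this in $V'$ to $A$ and to $A-c$, with $c>0$ small. Since $\cT\hookrightarrow H^{-1}$, we obtain, uniformly in $T$,
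\begin{equation}\label{eq:S}
\|\cS\theta\|_{L^r(0,T;V)}\le C_r\|\theta\|_{L^r(0,T;\cT)},\qquad[\cS\theta]_T\le C[\theta]_T .
\end{equation}
For the second bound, note that the contribution of $1_{(i,i+1)}\theta$ to the interval $(j,j+1)$ carries a factor $e^{-c(j-i)}$.

Next, $\dom(A^{1/4})\hookrightarrow L^{2d/(d-1)}$. By duality and H\"older's inequality,
\begin{equation}\label{eq:B1}
\begin{gathered}
\|A^{-1/4}P(u\cdot\nabla v)\|_2\le C\|u\|_{2d}\|v\|_V,\\
\|\cB_1(u,v)\|_V\le C\,\mathsf k*(\|u\|_{2d}\|v\|_V).
\end{gathered}
\end{equation}
Since $V\hookrightarrow L^{2d}$, \eqref{eq:HLS} shows that $\cB_1$ is admissible.

\begin{lemma}\label{lem:quad}
Let $\cM$ be admissible with $E=F$, and consider the equation $X=G+\cM(X,X)$ with $G\in L^4_\loc(E)$.
\begin{enumerate}[(i)]
\item There is a unique maximal solution. Its lifespan $\tau(G)$ is positive, and $\|X\|_{L^4(0,\tau(G))}=\infty$ if $\tau(G)<\infty$.
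\item If $\|G\|_{L^4(\R_+)}\le1/(8C_4)$, then $\tau(G)=\infty$ and $\|X\|_{L^4(\R_+)}\le2\|G\|_{L^4(\R_+)}$.
\item For every $R$ there is $L=L(R,C_0)$ with the following property. Suppose that $T<\tau(\bar G)$ and that the corresponding solution satisfies $\|\bar X\|_{L^4(0,T)}\le R$. If $[G-\bar G]_T\le1/L$, then
\[
\tau(G)>T,\qquad[X-\bar X]_T\le L[G-\bar G]_T .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the estimate in (iii) for any two solutions, on any subinterval $(0,t)$ of $(0,T)$ where both belong to $L^4$. Put $Y=X-\bar X$, $\gamma=[G-\bar G]_T$ and $y(t)=[Y]_t$. The function $y$ is continuous, $y(0)=0$, and
\[
Y=G-\bar G+\cM(\bar X,Y)+\cM(Y,\bar X)+\cM(Y,Y).
\]
Split $(0,T)$ into at most $1+(8C_0R)^4$ intervals $(t_i,t_{i+1})$ on which $\|\bar X\|_{L^4}\le1/(8C_0)$. For $t\in[t_i,t_{i+1}]$, write $\bar X=1_{(0,t_i)}\bar X+1_{(t_i,t)}\bar X$ on $(0,t)$. Admissibility gives
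\[
y(t)\le\gamma+2C_0R\,y(t_i)+\tfrac14y(t)+C_0y(t)^2 .
\]
As long as $y\le1/(4C_0)$, it follows that $y(t)\le2\gamma+4C_0R\,y(t_i)$. By induction, $y\le L'\gamma$ with $L'=L'(R,C_0)$. If $L'\gamma<1/(4C_0)$, continuity shows that this bound holds throughout. Taking $\gamma=0$ proves uniqueness.

Part (ii) now follows from the contraction principle in the ball of radius $2\|G\|_{L^4(\R_+)}$.

Suppose that $X\in L^4(0,t_0)$ is a solution, where $t_0\ge0$, and extend it by zero. If $Y$ is supported in $I=(t_0,t_0+h)$, then $\cM(X,Y)=\cM(Y,X)=0$. So $X+Y$ is a solution on $(0,t_0+h)$ provided that
\[
Y=G+\cM(X,X)+\cM(Y,Y)\quad\text{on }I.
\]
For small $h$ the contraction principle solves this equation. This proves (i). Combined with the bound on $y$, it also gives $\tau(G)>T$ in (iii).
\end{proof}

\subsection{The Navier--Stokes equations with prescribed temperature}

\begin{proposition}\label{prop:NS}
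Let $u_0\in\dom(A^{1/4})$ and $\theta\in L^4_\loc(\cT)$. Let $\tilde u$ be the maximal solution of \eqref{eq:vel} given by Lemma \ref{lem:quad}, with lifespan $\tilde\tau$. Every Leray--Hopf solution with the same datum and force equals $\tilde u$ on $[0,\tilde\tau)$. If $d=2$, then $\tilde\tau=\infty$.
\end{proposition}

\begin{proof}
For $T<\tilde\tau$ we have $\tilde u\in L^4(0,T;V)$ and $\partial_t\tilde u\in L^2(0,T;V')$. Hence $\tilde u$ is a weak solution that satisfies the energy equality and lies in the Serrin class $L^4(0,T;L^{2d})$. For forces in $L^2(0,T;H^{-1})$, such a solution coincides with every weak solution that satisfies the energy inequality; see \cite[Theorem V.1.5.1]{Sohr}.

Let $d=2$ and suppose that $\tilde\tau<\infty$. The energy equality and Ladyzhenskaya's inequality give $\tilde u\in L^4(0,\tilde\tau;L^4)$. By \eqref{eq:B1} and \eqref{eq:HLS}, for $t_0<t<\tilde\tau$,
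\[
\|\tilde u\|_{L^4(0,t;V)}\le C(t_0)+C\|\tilde u\|_{L^4(t_0,\tilde\tau;L^4)}\|\tilde u\|_{L^4(0,t;V)} .
\]
For $t_0$ close to $\tilde\tau$ the last term can be absorbed. This contradicts Lemma \ref{lem:quad}(i).
\end{proof}

\section{Well-posedness for the coupled model}\label{sec:coupled}

Substituting \eqref{eq:temp} into \eqref{eq:vel}, we see that $X=(u,\theta)$ is a mild solution if and only if $X=G^\eps+\cN(X,X)$, where
\begin{gather*}
G^\eps=\big(e^{-tA}u_0+\cS(e^{t\Delta}\theta_0+Z^\eps),\ e^{t\Delta}\theta_0+Z^\eps\big),\\
\cN\big((u,\theta),(u',\theta')\big)=\big(\cB_1(u,u')+\cS\cB_2(u,\theta'),\ \cB_2(u,\theta')\big).
\end{gather*}
By \eqref{eq:S}, $\cN$ is admissible on $\cV$, and
\begin{equation}\label{eq:G}
\|G^0\|_{L^4(\R_+;\cV)}\le C\|X_0\|_*,\qquad[G^\eps-G^0]_T\le C\sqrt\eps\,[Z]_T .
\end{equation}

\subsection{Mild solutions and their lifespan}

\begin{proof}[Proof of Theorem \ref{thm:main}]
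(i) Apply Lemma \ref{lem:quad} to each path. By part (iii) of that lemma, the set of $G\in L^4(0,t;\cV)$ with $\tau(G)>t$ is open, and the solution depends continuously on $G$ there. The restriction of $G^\eps$ to $(0,t)$ is $\mathcal F_t$-measurable, so $\tau^\eps$ is a stopping time. The processes $1_{\{t<\tau^\eps\}}\,n\int_{(t-1/n)_+}^tX^\eps$ are adapted and right-continuous. Their limit is a progressively measurable version of $X^\eps$.

If $\tau^\eps<\infty$ and $u^\eps\in L^4(0,\tau^\eps;V)$, then Lemma \ref{lem:linear} gives $\theta^\eps\in L^4(0,\tau^\eps;\cT)$. This contradicts maximality.

(ii) By \eqref{eq:G} and Lemma \ref{lem:quad}(ii), small data belong to $\mathcal G$ and have solutions in $L^4(\R_+;\cV)$. Now let $X_0\in\mathcal G$ be arbitrary. From \eqref{eq:Nash} and \eqref{eq:cont},
\[
\|\theta^0_t\|_{6/5}\le Ct^{-1/4}e^{-ct}\|\theta_0\|_1\qquad\text{for almost every }t.
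\]
Hence $\theta^0\in L^2(\R_+;L^{6/5})$, and the energy equality gives $u^0\in L^2(\R_+;V)$. Therefore
\[
\|X^0_{t_0}\|_*\le C\big(\|u^0_{t_0}\|_V+\|\theta^0_{t_0}\|_{6/5}\big)
\]
is as small as we wish for a set of times $t_0$ of positive measure. Restarting at such a time and using uniqueness, we get $X^0\in L^4(\R_+;\cV)$. The openness of $\mathcal G$ follows from Lemma \ref{lem:quad}(iii), whose constant does not depend on $T$.

(iii) Take $L$ from Lemma \ref{lem:quad}(iii), with $R\ge\|X^0\|_{L^4(\R_+;\cV)}$, and let $r_0=1$. By \eqref{eq:G}, the event in \eqref{eq:prob} contains $\{C\sqrt\eps\,[Z]_T\le r/L\}$. Proposition \ref{prop:Z}(ii) gives the claim.

(iv) Since $\fq>0$, there is a Dirichlet eigenfunction $\phi$, with eigenvalue $\nu$, for which the Brownian motion $B=\nu\sum_k\langle h_k,\phi\rangle\beta_k$ has positive variance. The process $z=\langle Z,\phi\rangle$ solves $dz=-\nu z\,dt+dB$. Fix a nonzero $\chi\in C_c^\infty(0,1)$. The variables
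\[
\xi_j=\int\chi(t-j)\,dB_t=\int(\nu\chi-\chi')(t-j)\,z_t\,dt
\]
are independent, identically distributed and nondegenerate Gaussian.

On the event in \eqref{eq:prob}, the identity $Z^\eps=\theta^\eps-e^{t\Delta}\theta_0-\cB_2(u^\eps,\theta^\eps)$ bounds $[Z^\eps]_T$, taken in $\cT$, independently of $\eps$ and $T$. Hence $|\xi_j|\le C/\sqrt\eps$ for all $j<\lfloor T\rfloor$. Each of these independent conditions fails with probability at least $e^{-C'/\eps}$, which proves the first claim.

For the second claim, suppose that $\tau^\eps>T$ and $[X^\eps]_T\le R$. Apply Lemma \ref{lem:quad}(iii) with $\bar X=X^\eps$. Since $\tau^0\le T$, we must have $\sqrt\eps\,[Z]_T\ge c(R,T)>0$. The probability of this event tends to zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DL}]
We omit the superscript $\eps$. We have $u_0\in\dom(A^{a/2})$ for every $a<a_0:=\frac32-\delta-\frac2p$, and $a_0>\frac12$. Thus $X_0\in\mathcal X$. Since $p>4$ and $\delta+2/p<1$, we can choose $r$ with
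\[
(1-a_0)_+<\frac2r<\min\Big\{\frac12,\ \delta,\ \frac1{2p}+\frac{1+\delta}4\Big\}.
\]
Then $G^\eps\in L^r(0,T;\cV)$. Lemma \ref{lem:linear}, applied to $\cN(X,\cdot)$ in both $L^4$ and $L^r$, gives $u\in L^r(0,T;V)$. Applied to $\cB_2(u,\cdot)$, it gives $\theta\in L^{r_1}(0,T;\cT)$ for every $r_1<\infty$.

It follows that $u\theta\in L^{r_2}(0,T;L^1)$ for some $r_2>2/\delta$. For $q=3/(2+\delta)$, the singularity in \eqref{eq:div} is $t^{-1+\delta/2}$, which lies in $L^{r_2'}(0,T)$. Hence $\cB_2(u,\theta)$ is continuous with values in $L^q\hookrightarrow H^{-1/2-\delta}$. This proves the claim for $\theta$.

We next check that each term of \eqref{eq:vel} lies in $L^{2p}(0,T;\dom(A^{1/2-\delta/4}))$.
\begin{itemize}
\item For $e^{-tA}u_0$, this follows from $1-\delta/2-a_0<1/p$.
\item For $\cS\theta$, the kernel $t^{-1+\delta/4}$ is integrable.
\item For $\cB_1(u,u)$, by \eqref{eq:B1} we convolve $\|u\|_V^2\in L^{r/2}$ with $t^{-(3-\delta)/4}$. The last restriction on $r$ puts the result in $L^{2p}$.
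\end{itemize}
The Sobolev product rule $H^{1-\delta/2}\cdot H^{1-\delta/2}\subset H^{1/2-\delta}$ in $\R^3$, applied to the extension of $u$ by zero, gives $\dv(u\otimes u)\in L^p(0,T;H^{-1/2-\delta})$. Maximal $L^p$-regularity in $E_0$ completes the proof.
\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem \ref{thm:global}]
\textbf{Step 1.} Approximation. Let $P_n$ be the projection onto the first $n$ eigenfunctions of $A$, and put $\Pi_n(u,\theta)=(P_nu,\theta)$. Let $\theta_{0,n}$ be $\theta_0$ truncated at the levels $\pm n$, and let $G_n$ be the function $G^\eps$ for the data $(P_nu_0,\theta_{0,n})$. The map $\Pi_n\cN$ is admissible. As in the proof of Theorem \ref{thm:main}(i), the equation
\[
X_n=\Pi_nG_n+\Pi_n\cN(X_n,X_n)
\]
has a progressively measurable maximal solution $X_n=(u_n,\theta_n)$, with lifespan $\tau_n$. Here $\theta_n=Z^\eps+\zeta_n$ solves \eqref{eq:temp} with $b=u_n$, while $u_n$ solves the Galerkin system with force $-\theta_ne_d$. In particular, $u_n$ satisfies \eqref{eq:energy} with equality.

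Fix $T$ and add \eqref{eq:pot} to this equality. The integrals of $\zeta_nu_n\cdot e_d$ cancel. By Hardy's inequality,
\[
\Big|\int Z^\eps u_n\cdot e_d\Big|\le\tfrac14\|\nabla u_n\|_2^2+C\|\rho Z^\eps\|_2^2 .
\]
Thus $\mathcal E_n=\frac12\|u_n\|_2^2+\cP(\zeta_n)$ satisfies, for almost every $t<T\wedge\tau_n$,
\[
\mathcal E_n(t)+\frac12\int_0^t\|\nabla u_n\|_2^2\le\tfrac12\|u_0\|_2^2+C\|\theta_0\|_1+C\int_0^t\big(\mathcal E_n+\|\rho Z^\eps\|_2^2\big).
\]
Gronwall's lemma bounds the left side independently of $n$. If $\tau_n\le T$, then $u_n\in L^\infty(0,\tau_n;V)$, because $P_nH$ is finite dimensional. Lemma \ref{lem:linear} then contradicts maximality. Hence $\tau_n=\infty$.

Using \eqref{eq:L1} and the equation for $u_n$, we obtain on every $(0,T)$
\begin{equation}\label{eq:bounds}
\sup_n\Big(\|u_n\|_{L^\infty(H)\cap L^2(V)}+\|\partial_tu_n\|_{L^{4/3}(V')}+\|\zeta_n\|_{L^\infty(L^1)\cap L^2(L^{4/3})}\Big)<\infty .
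\end{equation}
For a fixed path, this bound is uniform over bounded sets of data. If $\theta_0\in L^q$ with $q>1$, then by \eqref{eq:Lq} we may include $\|\zeta_n\|_{L^4(L^{6/5})}$ in \eqref{eq:bounds}.

\textbf{Step 2.} Passage to the limit. Fix a path. By the Aubin--Lions lemma and a diagonal argument, a subsequence satisfies, on every $(0,T)$,
\[
u_n\to u\ \text{ in }L^2(L^4)\cap C(V'),\qquad u_n\rightharpoonup u\ \text{ in }L^2(V),\qquad\zeta_n\rightharpoonup\zeta\ \text{ in }L^2(L^{4/3}).
\]
Then $u_n\zeta_n\rightharpoonup u\zeta$ and $u_nZ^\eps=(u_n/\rho)(\rho Z^\eps)\rightharpoonup uZ^\eps$ weakly in $L^1((0,T)\times\cD)$. By \eqref{eq:div}, the map $F\mapsto\int_0^te^{(t-r)\Delta}\dv F_r\,dr$ is bounded on this space, so \eqref{eq:temp} passes to the limit. The same convergences give the momentum equation. Together with lower semicontinuity, they also give \eqref{eq:energy} and the bounds \eqref{eq:bounds} for the limit. Thus $(u,Z^\eps+\zeta)$ is a global weak solution.

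For the measurable version we argue as in \cite{FG}. Let $R_T$ be the finite random variable in \eqref{eq:bounds}. The equation bounds $\partial_t\zeta_n$ in $L^1(0,T;H^{-3})$ in terms of $R_T$ and $Z$. By the Aubin--Lions lemma, the laws of $(u_n,\zeta_n,Z,(\beta_k)_k,(R_T)_{T\in\mathbb N})$ are tight in
\[
\big(L^2_\loc(L^4)\cap C(\R_+;V')\big)\times L^2_\loc(H^{-1})\times L^4_\loc(L^2_\rho)\times C(\R_+)^{\mathbb N}\times\R^{\mathbb N}.
\]
Skorokhod's theorem gives copies of a subsequence that converge almost surely. The convergence of the last coordinate preserves \eqref{eq:bounds}, and the copies of $Z$ converge strongly. So the argument above applies to almost every path. The increments of $(\beta_k)_k$ after time $t$ are independent of the restriction of $(u_n,\zeta_n,Z,(\beta_k)_k)$ to $[0,t]$, and this property passes to the limit. The limiting $\beta_k$ are therefore Brownian motions for the filtration generated by these restrictions. The joint law of $Z$ and $(\beta_k)_k$ is unchanged. This proves (i).

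\textbf{Step 3.} Agreement with the mild solution. The first claim of (ii) follows from the last sentence of Step 1. Let $(u,\theta)$ be any global weak solution with $\zeta\in L^4_\loc(L^{6/5})$. Then $\theta\in L^4_\loc(\cT)$, and Proposition \ref{prop:NS} gives $u=\tilde u$ on $[0,\tilde\tau)$. So $(u,\theta)$ is a mild solution there. By uniqueness, $\tilde\tau\le\tau^\eps$ and $(u,\theta)=X^\eps$ on $[0,\tilde\tau)$. If $\tilde\tau<\tau^\eps$, then $\tilde u\in L^4(0,\tilde\tau;V)$, which is impossible. Hence $\tilde\tau=\tau^\eps$. This proves (ii), and shows that $\tau^\eps=\infty$ when $d=2$.

\textbf{Step 4.} Uniqueness for $d=2$. Let $(u,\theta)$ and $(u',\theta')$ be global weak solutions for the same path. Put $w=u-u'$, $\xi=\zeta-\zeta'$ and
\[
a=\|u_0-u_0'\|_2+\|\theta_0-\theta_0'\|_1,\qquad y(t)=a+\|\xi\|_{L^2(0,t;L^{4/3})}.
\]
By the classical two-dimensional theory \cite[Chapter III, \S3]{Temam}, both velocities lie in $C([0,T];H)\cap L^4(0,T;L^4)$. The energy estimate for their difference gives
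\begin{equation}\label{eq:2Dw}
\|w\|_{C([0,t];H)}+\|w\|_{L^2(0,t;V)}+\|w\|_{L^4(0,t;L^4)}\le Cy(t),\qquad t\le T,
\end{equation}
where $C$ depends on $\|u\|_{L^2(0,T;V)}$.

Let $F=u\xi+w\zeta'+wZ^\eps$. For $d=2$, \eqref{eq:div} gives $\|\xi_t\|_{4/3}\le Cat^{-1/4}+C(\mathsf k*\|F\|_1)(t)$. By \eqref{eq:HLS},
\[
y(t)\le Ca+C\|F\|_{L^{4/3}(0,t;L^1)} .
\]
For $I=(s,t)$, the inequalities of H\"older and Hardy and \eqref{eq:2Dw} yield
\[
\|F\|_{L^{4/3}(I;L^1)}\le C\Big(\|u\|_{L^4(I;L^4)}+\|\zeta'\|_{L^2(I;L^{4/3})}+\|Z^\eps\|_{L^4(I;L^2_\rho)}\Big)\,y(t).
\]
Partition $(0,T)$ into intervals $(t_i,t_{i+1})$ on which the bracket is small. Their number depends only on the norms of the two solutions and of $Z^\eps$. Then $y(t_{i+1})\le Cy(t_i)+\frac12y(t_{i+1})$, and so $y(T)\le Ca$. This proves uniqueness and, with \eqref{eq:bounds} and \eqref{eq:2Dw}, the Lipschitz dependence. By uniqueness, the whole sequence of Step 2 converges for almost every path. Its limit is therefore progressively measurable on the original space.
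\end{proof}

\subsection{Sharpness of the condition on the noise}

We concentrate the noise at the lowest point of the domain. There the normal is vertical, so the convective heat flux through the boundary layer equals the work of buoyancy up to sign. The energy identity then prevents this flux from averaging to zero.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{Step 1.} The noise. Translate $\cD$ so that $0\in\partial\cD$ and $\cD\subset\R^3_+=\{x_3>0\}$. The function $h(x)=\partial_1|x+e_3|^{-1}$ is harmonic and square integrable in $\R^3_+$. Set
\[
h_\ell(x)=\ell^{-3/2}h(x/\ell),\qquad\psi_\ell=h_\ell|_{\partial\cD}.
\]
The $h_\ell$ are bounded in $L^2(\cD)$, and $\||x|h_\ell\|_2\to0$ by scaling and dominated convergence. Hence $h_\ell\rightharpoonup0$ in $L^2$. It follows that $\psi_\ell\to0$ weakly in $H^{-1/2}(\partial\cD)$, and strongly in $H^s(\partial\cD)$ for $s<-1/2$.

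Put $U_\ell(s)=e^{s\Delta}h_\ell$ and $v_\ell=\cS(-\Delta U_\ell)$. Let $Z_\ell$ be the process $Z$ for this noise, and let $w_\ell=\cS Z_\ell$. By the stochastic Fubini theorem,
\[
Z_\ell(t)=-\int_0^t\Delta U_\ell(t-r)\,d\beta_r,\qquad w_\ell(t)=\int_0^tv_\ell(t-r)\,d\beta_r .
\]
Testing the heat equation with $|x|^2U_\ell$ gives
\[
2\int_0^\infty\||x|\nabla U_\ell\|_2^2\,ds=\||x|h_\ell\|_2^2+3\|(-\Delta)^{-1/2}h_\ell\|_2^2\longrightarrow0 .
\]
Apply Lemma \ref{lem:weighted} with $\varpi=|x|\rho$, for which $|\nabla\varpi|\le2|x|$. We obtain
\begin{equation}\label{eq:conc}
\sup_t\E\||x|\rho Z_\ell(t)\|_2^2\to0 .
\end{equation}

\textbf{Step 2.} The dissipation does not vanish. Let $I_\ell=\int_0^1\|\nabla w_\ell\|_2^2\,dt$. By \eqref{eq:S}, $\E I_\ell$ is bounded. We claim that, for small $\ell$,
\begin{equation}\label{eq:lower}
\E I_\ell=\int_0^1(1-s)\|\nabla v_\ell(s)\|_2^2\,ds\ge c_1>0 .
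\end{equation}
The function $\widehat U_\ell(s,x)=\ell^{3/2}U_\ell(\ell^2s,\ell x)$ is the Dirichlet heat flow of $h$ in $\cD/\ell$. By the interior ball condition, these domains lie between $\R^3_+$ and a family of balls that increase to $\R^3_+$. By domain monotonicity of heat kernels, $\widehat U_\ell$ converges pointwise and boundedly to the Dirichlet heat flow $\widehat U$ of $h$ in $\R^3_+$.

Since $\partial_1h\ne0$ and $\widehat U(s)\to0$ as $s\to\infty$, we have $\partial_s\partial_1\widehat U\not\equiv0$. Choose $\chi\in C_c^\infty((0,\infty)\times\R_+^3)$ with $\iint\widehat U\,\partial_s\partial_1\chi\ne0$, and set $\chi_\ell(s,x)=\ell^{-1/2}\chi(s/\ell^2,x/\ell)$. For small $\ell$, this function is supported in $(0,\frac12)\times\cD$. The space-time $L^2$ norm of $(\partial_s+\Delta)\chi_\ell$ does not depend on $\ell$.

The vorticity component $\omega=\partial_1v_{\ell,3}-\partial_3v_{\ell,1}$ solves $(\partial_s-\Delta)\omega=\partial_s\partial_1U_\ell$. Therefore
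\[
\Big|\iint\widehat U_\ell\,\partial_s\partial_1\chi\Big|=\Big|\iint U_\ell\,\partial_s\partial_1\chi_\ell\Big|=\Big|\iint\omega\,(\partial_s+\Delta)\chi_\ell\Big|\le C\|v_\ell\|_{L^2(0,1/2;V)} .
\]
The left side has a positive limit, which proves \eqref{eq:lower}. Since $w_\ell$ is Gaussian, $\E I_\ell^2\le3(\E I_\ell)^2$. The Paley--Zygmund inequality gives $\PP(I_\ell\ge c_1/2)\ge1/12$.

\textbf{Step 3.} The heat flux. Let $\nu$ be the eigenvalue of $\varphi$. By Hopf's lemma, $\nabla\varphi(0)=ae_3$ with $a>0$. We have $\frac12\frac d{dt}\|w_\ell\|_2^2+\|\nabla w_\ell\|_2^2=-\int Z_\ell w_\ell\cdot e_3$ and $\nu\|w_\ell\|_2^2\le\|\nabla w_\ell\|_2^2$. Hence
\[
\int_0^1e^{-\nu(1-t)}\int_\cD Z_\ell\,w_\ell\cdot e_3\le-\tfrac12e^{-\nu}I_\ell .
\]
Moreover $|\nabla\varphi-ae_3|\le C|x|$. By \eqref{eq:conc} and Hardy's inequality,
\begin{equation}\label{eq:flux}
\int_0^1e^{-\nu(1-t)}\int_\cD Z_\ell\,w_\ell\cdot\nabla\varphi\le-\tfrac a2e^{-\nu}I_\ell+o(1),
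\end{equation}
where $o(1)$ tends to zero in probability as $\ell\to0$.

By Proposition \ref{prop:Z}(ii), there is $R$, independent of $\ell$, with $\PP([Z_\ell]_1>R)\le1/48$. Consider the event $\{[Z_\ell]_1\le R,\ I_\ell\ge c_1/2\}$, which has probability at least $1/16$. Here $G^\eps=\sqrt\eps\,(w_\ell,Z_\ell)$. For $\eps$ small, independently of $\ell$, Lemma \ref{lem:quad}(iii) with $\bar X=0$ shows that on this event
\[
\tau^\eps_\ell>1,\qquad[X^\eps]_1\le C\sqrt\eps,\qquad[X^\eps-G^\eps]_1=[\cN(X^\eps,X^\eps)]_1\le C\eps .
\]
Testing \eqref{eq:temp} with $\varphi$ shows that $\langle\theta_\ell^\eps,\varphi\rangle$ is continuous in time and that
\[
\langle\theta^\eps_\ell(1),\varphi\rangle=\sqrt\eps\,\langle Z_\ell(1),\varphi\rangle+\int_0^1e^{-\nu(1-t)}\int_\cD\theta_\ell^\eps\,u_\ell^\eps\cdot\nabla\varphi .
\]
The first term is $o(1)$, because $\langle h_\ell,\varphi\rangle\to0$. By \eqref{eq:product}, replacing $X^\eps$ by $G^\eps$ in the second term changes it by at most $C\eps^{3/2}$. On the event under consideration, \eqref{eq:flux} therefore gives
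\[
\langle\theta_\ell^\eps(1),\varphi\rangle\le-\tfrac14ae^{-\nu}c_1\,\eps+C\eps^{3/2}+o(1).
\]
The theorem follows with $c=\frac18ae^{-\nu}c_1$ and $\eps_0$ small enough.
\end{proof}

\end{document}
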